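\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\bC{\mathbf C}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cT{\mathcal T}
\newcommand\eps{\varepsilon}
\newcommand\sst{\sigma^\star}
\newcommand\jb[1]{\langle #1\rangle}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\MDT{_{\mathrm{MDT}}}
\DeclareMathOperator\WF{WF}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\dist{dist}

\title{Microlocal Scattering Control to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

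\begin{document}
\maketitle

\begin{abstract}
Scattering control is a Neumann series, computed from exterior measurements, for cancelling multiple reflections in an unknown medium. Its microlocal version was known to converge at the level of principal symbols, for piecewise smooth wave speeds admitting a suitable Fourier integral parametrix. We prove that, after a smoothing correction computed from the measurements, the series itself converges exactly when the underlying equation has a solution, and is then correct modulo $C^\infty$. The interior wave field converges in every case. The unknown speed need only be measurable and bounded above and below. We also prove the conjectured microlocal uniqueness on bounded domains, for cutoffs of standard type, and show that solvability can depend on whether a parameter of the medium is a Liouville number.
\end{abstract}

\section{Introduction}

Suppose waves obey $(\partial_t^2-c^2\Delta)u=0$ on $\RR^n$, where $c$ is unknown and possibly discontinuous in a region $\Omega$. An observer who can launch and record waves only outside $\Omega$ would like to cancel their multiple reflections. For this purpose Caday, de Hoop, Katsnelson and Uhlmann~\cite{SC}, building on Rose's one-dimensional autofocusing~\cite{Rose}, introduced \emph{scattering control}. Let $R$ propagate Cauchy data for time $2T$ and then reverse time. Let $\sigma$ be a cutoff to a neighborhood $\Theta$ of $\Omega$, and put $\sst=1-\sigma$. Given a pulse $h_0$, the microlocal form of the method seeks to solve
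\begin{equation}\label{e:sc}
	(I-\sst R\sst R)h\equiv h_0
\end{equation}
modulo smooth data, by the formal series $\sum_i(\sst R)^{2i}h_0$.

The main microlocal result of~\cite{SC}, Theorem~3.3, concerns piecewise smooth $c$, with glancing rays cut off. It assumes that the equation has a Fourier integral parametrix with $\ell^2$-bounded principal symbol. It concludes that the principal symbols of the partial sums converge, one covector at a time, and yield the correct interior field to leading order. The limit is not shown to be the symbol of an operator. Uniqueness is likewise obtained to leading order, among such parametrices~\cite[Proposition~3.5]{SC}. It can fail for general solutions, and the authors conjecture that this requires a noncompact domain~\cite[Example~3.2]{SC}. Scattering control has since been used to recover piecewise smooth acoustic and elastic parameters~\cite{Recon,Lame,Density}. To our knowledge, the convergence theorem has not been strengthened and the conjecture has remained open.

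We prove convergence of the series itself. We subtract from each recorded wave a local average in time, which can be chosen to change $R$ by a smoothing operator only. For an arbitrary speed in $\Omega$ with $c,c^{-1}\in L^\infty$, and with no restriction on rays, the following then hold.
\begin{itemize}
\item The interior field converges for every $h_0$, without loss of derivatives.
\item The whole series converges, for a suitable average, if and only if~\eqref{e:sc} has a solution. Its sum is then a solution, and the average can be selected from the measurements.
\item Any two solutions have the same interior field modulo $C^\infty$. This proves the conjecture under a mild condition on the cutoff, without which it is false.
\item The limit retains the directly transmitted wave, and cancels the rest of the field to as high an order as any control can.
\end{itemize}
One might hope to remove the word ``if'' from the second statement. This is impossible. We exhibit a family of media with a single circular interface in which~\eqref{e:sc} is solvable for all pulses singular in a certain open set of nonglancing covectors precisely when a parameter is not a Liouville number. For almost every value of the parameter the principal symbols of~\cite{SC} diverge, while our series converges.

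Several ingredients have precedents. Regularization appears in the time reversal scheme of Bingham, Kurylev, Lassas and Siltanen~\cite{BKLS}, and constant damping is used in Marchenko imaging~\cite{Oyekan}. Our frequency-dependent damping is in the spirit of the elliptic regularization of Kohn and Nirenberg~\cite{KN}. Ritt's resolvent condition, which we use in place of the spectral theorem, is an established tool for alternating projections; see Badea and Seifert~\cite{BS}. The Liouville obstruction is of the kind found by Greenfield and Wallach~\cite{GW}; Ammari and Sini~\cite{AS} meet a related one in wave control by point sources.

After an informal explanation below, Section~\ref{s:main} states and proves the convergence and uniqueness theorems. Section~\ref{s:example} constructs the family of media just mentioned.

\subsection{Motivation}

A smoothing error does not affect the singularities of any term of the series, but it can decide whether the series converges. The argument of~\cite[\S4.2]{SC} shows this already for $c=1$ and a ball $\Theta$ in dimension $n\ge2$. Let the wave of $h_0$ be singular along one ray that stays in the interior of $\{\sigma=1\}$ for $0\le t\le 2T$, and whose midpoint is at distance less than $T$ from $\partial\Theta$. Then $h_0$ itself solves~\eqref{e:sc}. Suppose that $\sum_i(\sst R)^{2i}h_0$ converged to a distribution $h$. Since $R^2=I$,
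\begin{equation}\label{e:identity}
	I-\sst R\sst R=\sigma+\sst R\sigma R,
\end{equation}
so both $\sigma Rh$ and $R\sigma Rh$ would vanish outside $\overline\Theta$. By unique continuation~\cite[Lemma~2.10]{SC}, applied after mollification, the wave joining them would vanish near the midpoint of the ray. But it is singular there.

Some damping is therefore needed, and it must decay faster than any power of the frequency if it is to preserve singularities. The difficulty is that $\sst$ is not a contraction in Sobolev norms, and such weak damping cannot absorb commutators of finite order. We show that, modulo smoothing operators, these commutators are divisible by $\sqrt\sigma$. They are then absorbed by the energy which the cutoff itself removes, and only the smoothing remainders are left for the damping.

\section{Convergence of microlocal scattering control}\label{s:main}

The filtered series is defined in \S\ref{s:setup}. We state the results on convergence in \S\ref{s:conv}, on uniqueness in \S\ref{s:unique}, and on the direct transmission in \S\ref{s:mdt}. The proofs are collected in \S\ref{s:proofs}.

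\subsection{Setup}\label{s:setup}

\subsubsection{Domains and cutoffs}

Let $\Omega\subset\Theta'\subset\Theta$ be open subsets of $\RR^n$ with $\dist(\Omega,\RR^n\setminus\Theta')>0$, and let $T>0$. Write $C_b^\infty$ for the functions with bounded derivatives of all orders. We assume that $c>0$, that $c,c^{-1}\in L^\infty(\RR^n)$, and that outside $\overline\Omega$ the speed $c$ equals a known speed $c_0$ with $c_0,c_0^{-1}\in C_b^\infty(\RR^n)$.

The cutoff $\sigma\colon\RR^n\to[0,1]$ equals $1$ on $\Theta'$ and $0$ outside $\Theta$. We require that
\begin{equation}\label{e:cutoff}
	\sigma^\beta\in C_b^\infty(\RR^n)\qquad\text{for every }\beta>0,
\end{equation}
and write $w=\sqrt\sigma$. The observer can always arrange this: if $\sigma_1\in C_b^\infty$ is any cutoff, then $\exp(1-1/\sigma_1)$ satisfies~\eqref{e:cutoff} and takes the values $0$ and $1$ on the same sets as $\sigma_1$.

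\subsubsection{Cauchy data}

Let $D=(-c^2\Delta)^{1/2}$, a self-adjoint operator on $\cH^0=L^2(\RR^n,c^{-2}dx)$. With $\jb\omega=(1+\omega^2)^{1/2}$, define the Hilbert scales
\[
	\cH^r=\jb D^{-r}\cH^0,\qquad \bC^r=\cH^{r+1}\oplus\cH^r,\qquad
	\bC^\infty=\bigcap_r\bC^r,\qquad \bC^{-\infty}=\bigcup_r\bC^r.
\]
Thus $\bC^0=H^1\oplus L^2$. We write $f\equiv g$ if $f-g\in\bC^\infty$. Elements of $\bC^\infty$ generate waves that are smooth in time, and smooth in space wherever $c$ is. An operator has \emph{order} $m$ if it is bounded from index $r$ to index $r-m$ for every $r$. It is \emph{smoothing} if it has every order.

Away from $\Omega$ these are ordinary Sobolev spaces. If $\chi\in C_b^\infty$ is supported at positive distance from $\Omega$, then
\begin{equation}\label{e:local}
	\chi\colon\cH^r\to H^r(\RR^n),\qquad \chi\colon H^r(\RR^n)\to\cH^r,
\end{equation}
with bounds independent of $c|_\Omega$. For even integers $r\ge0$ this is interior elliptic regularity, and duality and interpolation give the other cases. In particular $1-\sigma$ and $1-w$ have order $0$, hence so do $\sigma$ and $w$.

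Let $R_t$ propagate Cauchy data $f=(f^0,f^1)$ for time $t$. Set $\nu(f^0,f^1)=(f^0,-f^1)$ and $R=\nu R_{2T}$. Then $R$ is a matrix of functions of $D$, and $R^2=I$. We use the equivalent norms
\begin{equation}\label{e:norm}
	\norm f_0^2=\norm{Df^0}_{\cH^0}^2+\norm{f^1}_{\cH^0}^2+\norm{e^{-D^2}f^0}_{\cH^0}^2+\norm{e^{-D^2}(Rf)^0}_{\cH^0}^2,
	\qquad \norm f_r=\norm{\jb D^rf}_0.
\end{equation}
By conservation of energy, $R$ is unitary and self-adjoint for each of them. Bounded real functions of $D$ are self-adjoint and commute with $R$.

\subsubsection{The filtered series}

Fix $t_0>0$, as small as desired. Fix an even function $\psi\ge0$ with $\int\psi=1$ and $\psi(\omega)\le Ce^{-|\omega|^{2/3}}$, whose Fourier transform is supported in $(-t_0,t_0)$. A multiple of the squared Fourier transform of an even Gevrey bump function will do.

\begin{defn}
A \emph{gauge} is a sequence $\theta=(\theta_j)_{j\ge0}$ with $\theta_0=1$, $\theta_1>0$, and $0\le\theta_j\le j^{-4}\theta_{j-1}$ for $j\ge1$. Its \emph{order} is $M=\sup\{j:\theta_j>0\}\le\infty$. A statement holds for \emph{all sufficiently small} gauges if there are numbers $\bar\theta_j>0$ such that it holds whenever $\theta_j\le\bar\theta_j$ for all $j\ge1$.
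\end{defn}

To a gauge we associate
\[
	F(\omega)=\sum_{j\ge0}\theta_j\jb\omega^{2j},\qquad \hat\varphi=\psi*\frac1F.
\]
Then $0<\hat\varphi\le1$, and $\hat\varphi$ is the Fourier transform of an even continuous function $\varphi$ supported in $(-t_0,t_0)$. The \emph{filtered propagator} is
\begin{equation}
	R^\theta=\nu\Big(R_{2T}-\int\varphi(t)R_{2T+t}\,dt\Big)=(1-\hat\varphi(D))R.
\end{equation}
We will see that $\hat\varphi$ is comparable to $1/F$. Thus $R-R^\theta$ has order $-2M$, and is smoothing when $M=\infty$. Put
\[
	K_0=(\sst R)^2,\qquad K=(\sst R^\theta)^2,\qquad N_k=\sum_{i=0}^kK^i,\qquad h_k=N_kh_0.
\]
If $h_0$ is supported outside $\overline\Omega$, each $h_k$ is obtained from exterior experiments of duration $2T+t_0$. When $M=\infty$ and $c$ is piecewise smooth, the $N_k$ agree with the partial sums in~\cite{SC} modulo smoothing operators, away from glancing rays.

\subsection{Convergence}\label{s:conv}

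The following is our main theorem. For $M=\infty$, read $\bC^{s+M}=\bC^{s+2M}=\bC^\infty$.

\begin{theorem}\label{t:main}
Let $s\in\RR$. There are numbers $\bar\theta_j>0$, independent of $c|_\Omega$, such that the following holds for every gauge with $\theta_j\le\bar\theta_j$ $(j\ge1)$ and every $h_0\in\bC^s$ with $\sst h_0=0$.
\begin{enumerate}
\item[(i)] The interior fields $\sigma Rh_k$ converge in $\bC^s$. Their limit $v$ satisfies $\norm v_r\le C_r\norm{h_0}_r$ for every $r\ge s$.
\item[(ii)] Suppose $h\in\bC^s$ solves~\eqref{e:sc}, with error $f=(I-K_0)h-h_0\in\bC^\infty$, and that
\begin{equation}\label{e:small}
	\sum_j\theta_j\norm f_{s+2j}<\infty.
\end{equation}
Then $h_k$ converges in $\bC^s$, and $v-\sigma Rh\in\bC^{s+M}$. More precisely, $\sigma R(h_k-h)$ is the sum of a sequence convergent in $\bC^{s+M}$ and a term whose $\bC^s$ norm is at most $Ck^{-1/2}\norm h_s$.
\item[(iii)] If $h_k$ converges to $h_\infty$ in $\bC^s$, then $(I-K_0)h_\infty-h_0\in\bC^{s+2M}$.
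\end{enumerate}
\end{theorem}

We call the gauges in the theorem \emph{admissible} (for $s$). Condition~\eqref{e:small} is automatic if $M<\infty$, and it holds for all sufficiently small gauges. So any prescribed finite accuracy is reached by a gauge that depends on neither $c|_\Omega$ nor $h_0$. For infinite accuracy, parts (ii) and (iii) give an exact criterion.

\begin{corollary}\label{c:iff}
For $h_0$ as above, the following are equivalent.
\begin{enumerate}
\item[(a)] Equation~\eqref{e:sc} has a solution in $\bC^s$.
\item[(b)] The series converges in $\bC^s$ for some admissible gauge of infinite order.
\item[(c)] The series converges in $\bC^s$ for all sufficiently small gauges.
\end{enumerate}
In case (b), its sum solves~\eqref{e:sc}.
\end{corollary}

When a parametrix exists, one gauge serves for all data and the series sums to another parametrix.

\begin{corollary}\label{c:operator}
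Let $P,B$ be bounded operators on $\bC^s$ such that $\sst P=0$ and $(I-K_0)B-P$ maps $\bC^s$ continuously into $\bC^\infty$. For all sufficiently small gauges of infinite order, $N_kP$ converges strongly to a bounded operator $N_\infty$ on $\bC^s$. Both $(I-K_0)N_\infty-P$ and $\sigma R(N_\infty-B)$ map $\bC^s$ into $\bC^\infty$.
\end{corollary}

For example, one may take $B=AP$, where $A$ is the parametrix of~\cite[Proposition~3.2]{SC} and $P$ is a microlocal cutoff to the set where it is valid. The interior limit is then the Fourier integral operator $\sigma RAP$ modulo smoothing, with its full symbol.

Condition~\eqref{e:small} refers to an unknown solution. However, a suitable gauge of infinite order can be found from the measurements, one entry at a time.

\begin{proposition}\label{p:choice}
Suppose $\sst h_0=0$ and~\eqref{e:sc} has a solution in $\bC^{s+2}$. Consider gauges admissible for both $s$ and $s+2$, and let $h^{(M)}$ be the sum of the series for the gauge $(\theta_0,\dots,\theta_M,0,\dots)$. Given $\theta_1,\dots,\theta_M>0$, the inequality
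\begin{equation}\label{e:rule}
	\norm{h^{(M+1)}-h^{(M)}}_s\le2^{-M}
\end{equation}
holds for all small enough $\theta_{M+1}>0$. If the entries are successively chosen to satisfy it, the series for the resulting gauge of infinite order converges in $\bC^s$.
\end{proposition}

The difference in~\eqref{e:rule} is supported outside $\Theta'$. By~\eqref{e:local}, one may equally use its $H^{s+1}\oplus H^s$ norm, which is observable.

\subsection{Microlocal uniqueness}\label{s:unique}

Solutions of~\eqref{e:sc} are not unique, since one may add any wave whose singularities lie outside $\overline\Theta$ at both times $0$ and $2T$. Such waves do not affect the interior field. The nonuniqueness called pathological in~\cite[\S3.6]{SC} consists of data $g\equiv K_0g$ for which $Rg$ is singular in $\Theta'$.

\begin{theorem}\label{t:unique}
If $g\in\bC^{-\infty}$ and $(I-K_0)g\equiv0$, then $wg\equiv wRg\equiv0$. If $\Theta$ is bounded, the same conclusion holds for every pair $g$ of distributions on $\RR^n$ that vanishes in $\Theta'$ and satisfies $(I-K_0)g\in C^\infty$.
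\end{theorem}

Any element of the microlocal kernel differs by a smooth term from $K_0g$, which vanishes in $\Theta'$. So the second statement excludes pathological nonuniqueness on bounded domains. The first shows that in Corollary~\ref{c:iff}(b) the sum has the same interior field as every other solution, modulo $\bC^\infty$.

Some condition such as~\eqref{e:cutoff} is necessary.

\begin{example}
Let $n=1$, $c=1$, $T=1$, $\Theta=(-1,4)$ and $\Theta'=(1,3)$. Let $\sigma$ be a smooth cutoff with support $\overline\Theta$ that equals $x^2$ near $0$; this is permitted in~\cite{SC}. With $H$ the Heaviside function and $\chi$ a narrow bump function equal to $1$ near $0$, put
\[
	p=\chi\,xH,\qquad q=-\chi\,(H\log|x|)',\qquad g=(p+q,\,-p'+q').
\]
The wave of $g$ is $p(x-t)+q(x+t)$. At time $2$ its first part lies in $\Theta'$ and its second lies outside $\Theta$. By~\eqref{e:identity},
\[
	(I-K_0)g=\sigma g+\sst(p,-p')=(p+\sigma q,\,-p'+\sigma q').
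\]
This vanishes near $0$, since $x^2(H\log|x|)'=xH$ and $x^2(H\log|x|)''=-H$. It is therefore smooth. But $Rg$ is singular at $2\in\Theta'$.
\end{example}

\subsection{Isolating the direct transmission}\label{s:mdt}

We now describe the limit $v$ without assuming that~\eqref{e:sc} is solvable. Since rays need not exist for our speeds, we express depth through the operator $R$.

\begin{defn}
Data $d\in\bC^s$ are \emph{confined} if $\sst d\equiv\sst Rd\equiv0$. An operator $Y$ of finite order is \emph{deep} if $Y\sst$ and $YR\sst$ are smoothing.
\end{defn}

For piecewise smooth $c$, the model of confined data is $d=\nu R_Th\MDT$, where $h\MDT$ is the microlocal almost direct transmission of~\cite[\S3.2]{SC}. This is the property of $h\MDT$ used in~\cite[Lemma~3.1]{SC}. The model of a deep operator is $Y=PR_T$, where $P$ is a microlocal cutoff to covectors whose broken rays are all nonglancing and remain in $\Theta'$ for $|t|\le T$.

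\begin{theorem}\label{t:mdt}
Let $h_0$ and $v$ be as in Theorem~\ref{t:main}, let $Y$ be deep, and let $d$ be confined. The following holds for every admissible gauge of finite order, and for all sufficiently small gauges of infinite order.
\begin{enumerate}
\item[(i)] $YRv\equiv Yh_0$.
\item[(ii)] Let $s\le r\le s+M$. If some control $g\in\bC^s$ with $\sigma g=0$ satisfies $w\big(R(h_0+g)-d\big)\in\bC^r$, then $v-d\in\bC^r$.
\end{enumerate}
\end{theorem}

For $Y=PR_T$, part (i) reads $PR_{-T}\nu v\equiv PR_Th_0$, so the direct transmission always survives intact. Part (ii) says that if any control isolates it to a given Sobolev accuracy, even a control designed with full knowledge of $c$, then scattering control does too. The case $r=M=\infty$ is included.

\subsection{Proofs}\label{s:proofs}

Fix $s$. A function is \emph{rapidly decreasing} if it is $O(\jb\omega^{-N})$ for every $N$.

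\subsubsection{Commuting with the cutoff}

\begin{lemma}\label{l:division}
For every $r\in\RR$ we have $[\jb D^r,w]=Qw+S$, where $Q$ has order $r-\frac12$ and $S$ is smoothing. The bounds on $Q$ and $S$ are independent of $c|_\Omega$.
\end{lemma}

\begin{proof}
Let $S^m$ and $\Psi^m$ denote the symbols and operators of type $(1,0)$ on $\RR^n$, with estimates uniform in the space variable. We first show that, as multiplication operators,
\begin{equation}\label{e:divide}
	\partial^\gamma w=Q_\gamma w \mod\Psi^{-\infty},\qquad Q_\gamma\in\Psi^{1/2}.
\end{equation}
Writing $w=(w^{1/l})^l$ with $l$ large and using~\eqref{e:cutoff}, we get $|\partial^\gamma w|\le C_{\gamma,\beta}w^{1-\beta}$ for every $\beta\in(0,1)$. Hence all derivatives of $\log w$ are $O(w^{-\beta})$ on $\{w>0\}$. Let $\zeta\in C^\infty(\RR)$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$. Set
\[
	q_N(y,\xi)=\frac{\partial^\gamma w(y)}{w(y)}\,\zeta\big(w(y)\jb\xi^N\big),\qquad N\ge0,
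\]
so that $q_0=0$. On the support of $q_N$ we have $w\ge\jb\xi^{-N}$. On the support of $\partial^\gamma w-wq_N$ we have $w\le2\jb\xi^{-N}$. Therefore
\[
	q_N\in S^\beta,\qquad \partial^\gamma w-wq_N\in S^{-N+\beta}\qquad\text{for every }\beta>0.
\]
If $a\in S^m$ and $m'>m$, then $a\,\zeta(|\xi|/\lambda)\to0$ in $S^{m'}$ as $\lambda\to\infty$. We can thus choose $\lambda_N$ so large that in
\[
	q=\sum_{N\ge0}(q_{N+1}-q_N)\,\zeta(|\xi|/\lambda_N)
\]
the $N$th term has its first $N$ seminorms in $S^{1/2}$ at most $2^{-N}$, and the same is true of its product with $w$ in $S^{1-N}$. Then $q\in S^{1/2}$, and $w(q-q_N)\in S^{1-N}$ for all $N$. So $\partial^\gamma w-wq\in S^{-\infty}$. The operator $Q_\gamma$ with kernel $(2\pi)^{-n}\int e^{i(x-y)\cdot\xi}q(y,\xi)\,d\xi$ satisfies~\eqref{e:divide}.

Next let $P\in\Psi^r$. The kernel of $[P,w]$ is $P(x,y)(w(y)-w(x))$. Taylor expansion of $w(x)$ about $y$ gives $[P,w]\sim\sum_{|\gamma|\ge1}P_\gamma\circ(\partial^\gamma w)$, with $P_\gamma\in\Psi^{r-|\gamma|}$. Taking an asymptotic sum $Q'\sim\sum P_\gamma Q_\gamma$, we obtain
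\begin{equation}\label{e:psido}
	[P,w]=Q'w\mod\Psi^{-\infty},\qquad Q'\in\Psi^{r-1/2}.
\end{equation}
We apply this to $P=\jb{D_0}^r$, where $D_0=(-c_0^2\Delta)^{1/2}$. As a power of a uniformly elliptic operator with $C_b^\infty$ coefficients, $P$ belongs to $\Psi^r$~\cite{KT}.

It remains to pass from $D_0$ to $D$. Choose $\chi$ as in~\eqref{e:local}, equal to $1$ within a fixed positive distance of $\RR^n\setminus\Theta'$. Split $\jb\omega^r=p_1+p_2$ into real even functions, where $p_2$ is Schwartz and $\hat p_1$ is supported in a small interval about $0$. Then $p_1(D)$ is a superposition of the operators $\cos tD$ with $|t|$ small. Finite speed of propagation gives $p_1(D)(1-w)=\chi p_1(D_0)(1-w)$. Together with the adjoint identity, this yields $[p_1(D),w]=\chi[p_1(D_0),w]\chi$. The operators $p_2(D)$ and $p_2(D_0)$ are smoothing on their respective scales. So~\eqref{e:local} and~\eqref{e:psido} prove the lemma, with $Q=\chi Q'\chi$.
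\end{proof}

We need estimates that hold uniformly in spaces of finite and infinite smoothness. For a nonnegative sequence $\mu$ with $\mu_0=1$, let $X_\mu$ be the Hilbert space with norm
\[
	\norm f^2=\sum_{j\ge0}\mu_j\norm f_{s+j}^2.
\]
On it, $R$ is again unitary and self-adjoint.

\begin{lemma}\label{l:weighted}
There are numbers $\bar\mu_j>0$ and a positive, rapidly decreasing function $e$, nonincreasing in $|\omega|$, with the following property. If $\mu_j\le\bar\mu_j$ for all $j\ge1$, then for the norm and adjoint of $X_\mu$,
\begin{equation}\label{e:three}
\begin{aligned}
	\norm{wf}&\le1.1\norm f+\norm{e(D)f},\\
	\norm{w^2f}&\le1.1\norm{wf}+\norm{e(D)f},\\
	\norm{(w^*-w)f}&\le0.1\norm{wf}+\norm{e(D)f}.
\end{aligned}
\end{equation}
Both $\bar\mu$ and $e$ are independent of $c|_\Omega$.
\end{lemma}

\begin{proof}
Fix $r=s+j$. By~\eqref{e:norm}, the inner product of $\bC^r$ is $(Gf,g)_{\cH^0\oplus\cH^0}$, where $G$ equals $\operatorname{diag}(\jb D^{2r+2}-\jb D^{2r},\jb D^{2r})$ plus a smoothing operator. Lemma~\ref{l:division} and $0\le w\le1$ give
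\begin{gather*}
	\norm{wf}_r\le\norm f_r+C\norm f_{r-1/2},\\
	|\langle wg,f\rangle_r-\langle g,wf\rangle_r|=|(g,[w,G]f)|\le\norm g_r\big(C\norm{wf}_{r-1/2}+\norm{Sf}_r\big),
\end{gather*}
with $S$ smoothing. For large $\lambda$ we have $C\norm u_{r-1/2}\le0.1\norm u_r+C\norm{\mathbf 1_{[0,\lambda]}(D)u}_r$. Thus all three inequalities hold in $\bC^r$, with $\norm{e(D)f}$ replaced by a finite sum of terms $\norm{Sf}_r$ with $S$ smoothing. The second is the first applied to $wf$.

If $S$ is smoothing and $\Pi_l=\mathbf 1_{[l,l+1)}(D)$, the norms $a_l$ of $S\Pi_l\colon\bC^s\to\bC^r$ decrease rapidly. By Cauchy--Schwarz, $\norm{Sf}_r^2\le C\sum_l(1+l)^2a_l^2\norm{\Pi_lf}_s^2$. The remainders at level $s+j$ are therefore at most $\norm{e_j(D)f}_s$, for some rapidly decreasing $e_j$.

Put $\bar\mu_0=1$, and for $j\ge1$ choose $\bar\mu_j>0$ with $\bar\mu_je_j^2\le2^{-j}\jb\omega^{-j}$. Then $(\sum\bar\mu_je_j^2)^{1/2}$ is rapidly decreasing, and we take for $e$ a majorant of the required form. Summing over $j$ with the weights $\mu_j$, by the Minkowski and Cauchy--Schwarz inequalities, gives~\eqref{e:three}.
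\end{proof}

\subsubsection{Dissipation}

\begin{lemma}\label{l:filter}
For every gauge, $C^{-1}\le F\hat\varphi\le C$, with $C$ depending only on $\psi$. For all sufficiently small gauges,
\begin{equation}\label{e:dominate}
	100\,e^2(1-\hat\varphi)\le\hat\varphi.
\end{equation}
\end{lemma}

\begin{proof}
The definition of a gauge gives $\sum j^4\theta_j\jb\omega^{2j}\le\jb\omega^2F$. By H\"older's inequality, $\sum j\theta_j\jb\omega^{2j}\le\jb\omega^{1/2}F$. So $|F'|\le2\jb\omega^{-1/2}F$, and
\begin{equation}\label{e:moderate}
	F(\omega)\le \exp\big(4|\omega-\omega'|^{1/2}\big)F(\omega').
\end{equation}
The decay of $\psi$ now proves the first claim.

Write $a=100e^2$ and let $0<\eta\le1/(2C)$. For all sufficiently small gauges $F\le1+\eta/a$, since each $\jb\omega^{2j}a$ is bounded. Where $a\le1/(2C)$, this gives $\hat\varphi\ge a/(C(a+\eta))\ge a$. The remaining set is bounded. On it $\hat\varphi\ge\psi*(a/(a+\eta))$, which tends uniformly to $1$ as $\eta\to0$. A small $\eta$ therefore gives~\eqref{e:dominate}.
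\end{proof}

We now fix the numbers in Theorem~\ref{t:main}: choose $\bar\theta_j\le\bar\mu_j$ so that~\eqref{e:dominate} holds for all admissible gauges. Write
\[
	\eps=\hat\varphi(D)^{1/2},\qquad \rho=1-\eps^2,\qquad U=\sst\rho R,\qquad\text{so that } K=U^2.
\]
On a space $X=X_\mu$ with $\mu\le\bar\mu$, introduce the weaker norm and its dual
\[
	[f]^2=\norm{wf}^2+\norm{wRf}^2+\norm{\eps f}^2,\qquad [f]_*=\sup_{g\ne0}\frac{|\langle f,g\rangle|}{[g]}\in[0,\infty].
\]

\begin{lemma}\label{l:dissipate}
With a constant independent of $\mu$ and of the admissible gauge,
\begin{equation}\label{e:hyp}
	[f]\le C\norm f,\qquad [f]^2\le C\big(\norm f^2-\norm{Kf}^2\big),\qquad |\langle(I-K)f,g\rangle|\le C[f][g].
\end{equation}
Moreover $[Uf]\le C[f]$ and $[wf]_*+[\eps f]_*\le C\norm f$. The operators $R$, $\sst$ and $U$ are uniformly bounded for $[\,\cdot\,]_*$.
\end{lemma}

\begin{proof}
By~\eqref{e:three}, $w$ is uniformly bounded on $X$, which gives the first inequality. Put $x=\norm{wf}$ and $y=\norm{e(D)f}$. Then
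\begin{align*}
	\norm{\sst f}^2&=\norm f^2-2\operatorname{Re}\langle wf,w^*f\rangle+\norm{w^2f}^2\\
	&\le\norm f^2-2x^2+2x(0.1x+y)+(1.1x+y)^2\le\norm f^2-\tfrac12x^2+50y^2.
\end{align*}
Apply this to $\rho Rf$, and use $\rho^2\le\rho=1-\eps^2$ and~\eqref{e:dominate}:
\[
	\norm{Uf}^2\le\norm f^2-\tfrac12\norm{\eps f}^2-\tfrac12\norm{w\rho Rf}^2.
\]
Let $q(f)=\norm{wRf}+\norm{\eps f}$ and $E=R-U=\eps^2R+w^2\rho R$. Since $\norm{w\rho Rf-wRf}\le C\norm{\eps f}$, we obtain
\[
	q(f)^2\le C\big(\norm f^2-\norm{Uf}^2\big),\qquad \norm{Ef}\le Cq(f).
\]
From $f=RUf+REf$ we get $\norm{wf}\le q(Uf)+Cq(f)$. Hence $[f]^2\le C(q(f)^2+q(Uf)^2)$, which proves the second inequality in~\eqref{e:hyp}.

Since $e$ is bounded,~\eqref{e:dominate} implies $e^2\le C\hat\varphi$. So $\norm{w^*g}\le C[g]$, and
\[
	|\langle Ef,g\rangle|\le\norm{\eps f}\norm{\eps g}+\norm{w\rho Rf}\norm{w^*g}\le C[f][g].
\]
Also $[Rf]=[f]$ and $[Ef]\le C[f]$. The third inequality follows from $I-K=RE+ER-E^2$, and $[Uf]\le C[f]$ follows from $U=R-E$.

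Finally, $\norm{w^*g}+\norm{\eps g}\le C[g]$ bounds $[wf]_*$ and $[\eps f]_*$. As $\norm f\le C[f]_*$, the operators $\sst=I-w^2$ and $\rho=I-\eps^2$ are bounded for $[\,\cdot\,]_*$. The operator $R$ preserves it.
\end{proof}

\subsubsection{Summing the series}

We use the following theorem of Lyubich~\cite{Ly} and Nagy--Zem\'anek~\cite{NZ}. If a bounded operator $K$ on a complex Banach space satisfies \emph{Ritt's condition}, $\norm{(z-K)^{-1}}\le C/|z-1|$ for $|z|>1$, then $\sup_k\norm{K^k}<\infty$ and $\sup_kk\norm{K^k(I-K)}<\infty$.

\begin{lemma}\label{l:sum}
For $f\in X$ we have $K^kf\to0$ in $X$, and $[K^kf]\le Ck^{-1/2}\norm f$. If $[f]_*<\infty$, then $N_kf$ is a Cauchy sequence for $[\,\cdot\,]$, and $\lim_k[N_kf]\le C'[f]_*$. Here $C'$ depends only on the constant in~\eqref{e:hyp}.
\end{lemma}

\begin{proof}
Let $B=I-K$. By~\eqref{e:hyp}, $K$ is a contraction. For $|z|\ge1$,
\[
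	|\langle(z-K)u,u\rangle|\ge\norm u^2-\norm{Ku}\norm u\ge\tfrac12\big(\norm u^2-\norm{Ku}^2\big).
\]
Since $z-1=(z-K)-B$, it follows that
\begin{equation}\label{e:coercive}
	|z-1|\norm u^2+[u]^2\le C|\langle(z-K)u,u\rangle|.
\end{equation}
So $K$ satisfies Ritt's condition on $X$, and $\norm{K^kB}\le C/k$. Taking $z=1$ in~\eqref{e:coercive} shows that $B$ has dense range. Hence $K^k\to0$ strongly. It also gives $[K^kf]^2\le C|\langle BK^kf,K^kf\rangle|\le C\norm f^2/k$.

Let $\widehat X$ be the completion of $X$ for $[\,\cdot\,]$. Since $\norm{Bf}\le C[Bf]_*\le C[f]$, the operator $B$ extends to a bounded map $\widehat X\to X$, and $K$ extends to $\widehat X$. For $|z|>1$,~\eqref{e:coercive} gives $[(z-K)^{-1}f]\le C[f]_*$. The identity
\[
	(z-1)(z-K)^{-1}f=f-(z-K)^{-1}Bf
\]
then shows that $K$ satisfies Ritt's condition on $\widehat X$ as well. Its powers are thus bounded on $\widehat X$. They tend strongly to zero there, because $X$ is dense.

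If $[f]_*<\infty$, the Lax--Milgram lemma for the form $\langle Bu,g\rangle$ on $\widehat X$ provides $u\in\widehat X$ with $Bu=f$ and $[u]\le C'[f]_*$. Then $N_kf=u-K^{k+1}u\to u$ in $\widehat X$.
\end{proof}

We apply this lemma in two ways. First take $\mu$ supported on $\{0,j\}$, so that $X_\mu=\bC^{s+j}$ with an equivalent norm. By Lemmas~\ref{l:dissipate} and~\ref{l:sum}, the strong limits
\begin{equation}\label{e:Z}
	Z=\lim_{k\to\infty}wRN_kw,\qquad Z'=\lim_{k\to\infty}wRN_k\sst Rw
\end{equation}
exist and are bounded on each $\bC^{s+j}$. By interpolation they are bounded on $\bC^r$ for every $r\ge s$.

Second, we let the gauge define its own space, by taking $\mu=\theta$. This controls the series outside $\Theta$.

\begin{lemma}\label{l:source}
Let $f=\eps^2u_0+\sst\eps^2u_1+U\sst\eps^2u_2$, with $u_i\in\bC^s$. Then $wN_kf$ and $wRN_kf$ converge in $\bC^{s+M}$. Also $N_kf$ converges in $\bC^s$, to a limit of norm at most $C\sum\norm{u_i}_s$, where $C$ is independent of the admissible gauge.
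\end{lemma}

\begin{proof}
The norm of $X_\theta$ is $\norm{F(D)^{1/2}\,\cdot\,}_s$. By Lemma~\ref{l:filter}, $\eps\colon\bC^s\to X_\theta$ is an isomorphism, with uniform bounds. So Lemma~\ref{l:dissipate}, applied in $X_\theta$, gives $[f]_*\le C\sum\norm{u_i}_s$. By Lemma~\ref{l:sum}, the sequences $wN_kf$, $wRN_kf$ and $\eps N_kf$ converge in $X_\theta$. The first claim follows because $X_\theta$ embeds continuously in $\bC^{s+M}$. The second follows by applying $\eps^{-1}$ to the third sequence.
\end{proof}

\subsubsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $h_0=w^2h_0$, part (i) follows from~\eqref{e:Z}, with $v=wZwh_0$. For the other parts, note that
\begin{equation}\label{e:difference}
	K_0-K=\sst\eps^2R\sst R+U\sst\eps^2R.
\end{equation}
This operator has order $-2M$. A limit $h_\infty$ satisfies $(I-K)h_\infty=h_0$, which proves (iii).

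In (ii) we have $(I-K)h=h_0+f'$, where $f'=f+(K_0-K)h$. Applying $N_k$ gives
\begin{equation}\label{e:telescope}
	h_k=h-K^{k+1}h-N_kf'.
\end{equation}
By~\eqref{e:small}, $F(D)f\in\bC^s$, so $f\in\eps^2\bC^s$. With~\eqref{e:difference}, this shows that $f'$ has the form required in Lemma~\ref{l:source}. Thus $N_kf'$ converges in $\bC^s$ and $\sigma RN_kf'$ converges in $\bC^{s+M}$. Lemma~\ref{l:sum} with $X=\bC^s$ gives $K^{k+1}h\to0$ and $\norm{\sigma RK^{k+1}h}_s\le Ck^{-1/2}\norm h_s$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:operator}]
Let $S=(I-K_0)B-P$. If $\theta_j\norm S_{\bC^s\to\bC^{s+2j}}\le2^{-j}$ for $j\ge1$, then~\eqref{e:small} holds with $h_0=Pu$ and $h=Bu$ for every $u\in\bC^s$. Apply Theorem~\ref{t:main} and the uniform boundedness principle.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:choice}]
The sums $h^{(M)}$ exist in $\bC^{s+2}$ by Theorem~\ref{t:main}(ii). Mark the objects belonging to the gauge of order $M$ with a tilde, and leave those of order $M+1$ unmarked. Since $\tilde F\ge\theta_M\jb\omega^{2M}$,~\eqref{e:moderate} gives
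\[
	0\le\psi*\Big(\frac1{\tilde F}-\frac1F\Big)
	\le\frac{\theta_{M+1}}{\theta_M}\,\psi*\frac{\jb\omega^2}{F}
	\le C\frac{\theta_{M+1}}{\theta_M}\jb\omega^2\hat\varphi.
\]
Hence $U-\tilde U=\sst\eps^2W$, where $W\colon\bC^{s+2}\to\bC^s$ has norm at most $C\theta_{M+1}/\theta_M$. The difference $u=h^{(M+1)}-h^{(M)}$ satisfies
\[
	(I-K)u=(K-\tilde K)h^{(M)}=\sst\eps^2W\tilde Uh^{(M)}+U\sst\eps^2Wh^{(M)}.
\]
As $u=\lim_kN_k(I-K)u$, Lemma~\ref{l:source} gives $\norm u_s=O(\theta_{M+1})$. This proves the first claim.

If~\eqref{e:rule} holds for all $M$, then $h^{(M)}$ has a limit $h$ in $\bC^s$. The functions $1/F$ of the truncated gauges converge uniformly to that of the full gauge. So the corresponding operators $K$ converge in norm, and $(I-K)h=h_0$ for the full gauge. Therefore $h_k=h-K^{k+1}h\to h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unique}]
Choose $s$ with $g\in\bC^s$, and an admissible gauge of infinite order satisfying~\eqref{e:small} for $f=(I-K_0)g$. With $h_0=0$ and $h=g$, identity~\eqref{e:telescope} reads $g=K^{k+1}g+N_kf'$. Thus $wg=\lim wN_kf'$ and $wRg=\lim wRN_kf'$. Both limits lie in $\bC^\infty$ by Lemma~\ref{l:source}.

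Now let $\Theta$ be bounded. Take $\chi\in C_c^\infty$ equal to $1$ within distance $2T\norm c_{L^\infty}+1$ of $\Theta$. By~\eqref{e:local}, $\chi g\in\bC^{-\infty}$. By finite speed of propagation and~\eqref{e:identity}, replacing $g$ with $\chi g$ changes none of $wg$, $wRg$ and $(I-K_0)g$. The last of these is smooth, compactly supported, and zero in $\Theta'$, so it belongs to $\bC^\infty$. The first part now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mdt}]
For (i), use $R\sigma R=I-R\sst R$ and $h_k=h_0+Kh_{k-1}$ to write
\begin{equation}\label{e:deep}
	Y(R\sigma Rh_k-h_0)=(Y\sst)\rho RUh_{k-1}-(YR\sst)Rh_k.
\end{equation}
In $X=\bC^s$ the quantities $[h_k]$ and $[Uh_k]$ are bounded, by Lemmas~\ref{l:dissipate} and~\ref{l:sum}. So each term on the right has the form $Su_k$, with $S$ one of two fixed smoothing operators and $\norm{\eps u_k}_s$ bounded. Expanding $F$ in $Su_k=SF(D)F(D)^{-1}u_k$ gives
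\[
	\norm{Su_k}_r\le C\norm{\eps u_k}_s\sum_j\theta_j\norm S_{\bC^{s-2j}\to\bC^r}.
\]
The sum is finite for every $r$ if $M<\infty$, or if $\theta_j\norm S_{\bC^{s-2j}\to\bC^j}\le2^{-j}$ for $j\ge1$. Then~\eqref{e:deep} is bounded in every $\bC^r$, and its limit $Y(Rv-h_0)$ lies in $\bC^\infty$.

For (ii), let $h=h_0+g$ and $u=w(Rh-d)\in\bC^r$, so that $\sigma Rh=\sigma d+wu$. By~\eqref{e:identity},
\[
	(I-K_0)h=h_0+f+\sst Rwu,\qquad f=\sst Rd-\sst R\sst d\in\bC^\infty.
\]
Take a gauge satisfying~\eqref{e:small} for this $f$, which depends only on $d$. Identity~\eqref{e:telescope} then holds with the extra term $-N_k\sst Rwu$. Applying $\sigma R$ and letting $k\to\infty$,
\[
	v-d=-\sst d+wu-wZ'u-\lim_k\sigma RN_kf'.
\]
Every term lies in $\bC^r$, by~\eqref{e:Z} and Lemma~\ref{l:source}.
\end{proof}

\section{Solvability and comparison with principal symbols}\label{s:example}

Corollary~\ref{c:iff} leaves the question of whether~\eqref{e:sc} is always solvable, at least away from glancing rays. We show that it is not, and that the answer is not captured by the principal symbol series of~\cite{SC}.

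\subsection{A circular interface}

Let $n=2$ and write points of the plane as $z=e^{x+i\alpha}$. Fix $\kappa\in(1,2)$, and put $\kappa_-=1$, $\kappa_+=\kappa$. Let $c$ be radial, smooth off the unit circle, equal to $1$ for large $|z|$, and given by
\begin{equation}
	c=\kappa_\pm e^x\cosh(x/\kappa_\pm)\qquad\text{for }0<\pm x<6.
\end{equation}
Take $T=\pi$, $\Omega=\{\frac34<|z|<\frac54\}$, $\Theta'=\{|z|<\frac32\}$ and $\Theta=\{|z|<2\}$.

On each side of the interface, $c^{-2}|dz|^2$ is the metric of the unit sphere in the Mercator coordinates $(x/\kappa_\pm,\alpha/\kappa_\pm)$, and the interface is the equator. Since $n=2$, the operator $c^2\Delta$ is the Laplacian of this metric.

Let $\tau$ and $m$ be dual to $t$ and $\alpha$. The ratio $p=m/|\tau|$ is constant along broken rays. Consider rays in $|x|<6$ with $\frac18<p<\frac14$. They meet the interface transversally, and are both reflected and transmitted. After leaving it on the side $\pm x>0$, such a ray follows half of a great circle:
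\[
	|\tanh(x/\kappa_\pm)|=(1-\kappa_\pm^2p^2)^{1/2}\sin t,\qquad 0\le t\le\pi.
\]
It stays in $|x|<6$, since $\cosh(x/\kappa_\pm)<8$. It returns after time $\pi$ on either side, but the angle $\alpha$ it has covered is $\pi\kappa_\pm$.

Let $V_\pm$ be the open conic set of covectors on these arcs with $\frac\pi4<t<\frac{3\pi}4$, allowing both signs of $\tau$. There $|\tanh(x/\kappa_\pm)|>\sqrt{3/8}>\frac35$, so $|x|>\log2$. Thus $V_-$ lies over $\Theta'\setminus\overline\Omega$, and $V_+$ lies outside $\overline\Theta$. The union $V=V_+\cup V_-$ is invariant under rotations and under the canonical relation of $R$. No glancing ray is ever reached from it.

Recall from~\cite[\S3.5]{SC} that the principal symbols of the partial sums are regarded as elements of $\ell^2(\mathcal G_\eta)$. Here $\mathcal G_\eta$ consists of the covectors reached from $\eta$ by iterating the canonical relation of $R$, each labelled by the canonical transformation that reaches it. Operators act on this space by composition. We take the glancing cutoffs of~\cite{SC} narrow enough not to affect the rays above.

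\begin{theorem}\label{t:example}
For this medium the following hold.
\begin{enumerate}
\item[(i)] If $\kappa$ is irrational, then for every unit covector $\eta\in V_-$ the principal symbols of the partial sums fail to converge in $\ell^2(\mathcal G_\eta)$.
\item[(ii)] If $\kappa$ is not a Liouville number, then~\eqref{e:sc} has a solution $h\in\bC^{-\infty}$ for every $h_0$ compactly supported in $\Theta'\setminus\overline\Omega$ with $\WF(h_0)\subset V_-$. If $\kappa$ is also irrational, then $\sigma Rh\equiv0$.
\item[(iii)] If $\kappa$ is a Liouville number, there is such an $h_0$, of finite energy, for which~\eqref{e:sc} has no solution in $\bC^{-\infty}$.
\end{enumerate}
\end{theorem}

For almost every $\kappa$, for instance $\kappa=\sqrt2$, the conclusion of~\cite[Theorem~3.3]{SC} therefore fails on $V_-$, and so its hypothesis does too. Nevertheless Theorem~\ref{t:main} shows that the filtered series converges in some $\bC^s$ and removes every interior singularity. Since the Liouville numbers and their complement are both dense, neither solvability nor its failure is stable in this family. We note that the known exterior speed here bends rays back into $\Theta$. The example does not address the narrower case in which $c$ is constant outside a convex $\Omega$.

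\subsection{Proofs}

We work microlocally on $V$, and write $R_{ab}$ for the part of $R$ that maps $V_b$ to $V_a$. Let $\cT$ be rotation by the angle $\pi(\kappa-1)$, and put $\cL=I-\cT$.

\begin{lemma}\label{l:factor}
Modulo smoothing operators, $R_{-+}\equiv E\cL$ and $R_{+-}\equiv E'\cL$. Here $E$ and $E'$ are elliptic Fourier integral operators, associated with canonical graphs, that commute with rotations.
\end{lemma}

\begin{proof}
We use the reflection and transmission parametrix of~\cite[Appendix~A]{SC}, for each sign of $\tau$ separately. By symmetry, its operators on traces at $x=0$ are Fourier multipliers in $(\tau,m)$, so they commute. Let $J_\pm$ take the trace of a wave entering $\pm x>0$ to its trace on return. Let $\mathsf r_\pm$ be the reflection operator for incidence from that side, and $\mathsf t$ the transmission operator from $x>0$ to $x<0$.

A ray from $V$ meets the interface exactly twice in time $2\pi$. The two broken rays from $V_+$ to $V_-$ give
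\begin{equation}\label{e:paths}
	R_{-+}\equiv E_1(\mathsf tJ_+\mathsf r_++\mathsf r_-J_-\mathsf t)E_2.
\end{equation}
Here $E_2$ propagates Cauchy data to the first incidence, and $E_1$ propagates from the second incidence to time $2\pi$ and applies $\nu$. Both are elliptic. We need two identities between full symbols.

First, waves on the side $\pm x>0$ that move toward increasing $x$ satisfy $\partial_xu\equiv i\Lambda_\pm u$ at $x=0$. The multiplier $\Lambda_\pm$ has principal symbol $-\sgn\tau\,(\tau^2/\kappa_\pm^2-m^2)^{1/2}$. Each operator $\partial_t^2-\kappa_\pm^2\cosh^2(x/\kappa_\pm)(\partial_x^2+\partial_\alpha^2)$ is invariant under $x\mapsto-x$. So waves moving the other way satisfy $\partial_xu\equiv-i\Lambda_\pm u$, with the same full symbol. Continuity of $u$ and $\partial_xu$ at the interface gives
\[
	\mathsf r_+\equiv\frac{\Lambda_+-\Lambda_-}{\Lambda_++\Lambda_-}\equiv-\mathsf r_-,\qquad
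	\mathsf t\equiv\frac{2\Lambda_+}{\Lambda_++\Lambda_-}.
\]
These are elliptic, since $\kappa\ne1$.

Second, spherical harmonics of degree $l$ have parity $(-1)^l$ and frequency $\tau^2=l(l+1)$. Hence, for a wave on the unit sphere with frequencies of one sign, composition with the antipodal map equals the multiplier
\[
	a(\tau)=\exp\Big(-i\pi\sgn\tau\,\big(\sqrt{\tau^2+1/4}-1/2\big)\Big).
\]
This is a delay by $\pi$ composed with an elliptic pseudodifferential operator. Microlocal propagation along an arc depends only on the metric near it. Restricting to the equator, we conclude that $J_\pm$ is $a(D_t)$ composed with a shift in longitude by $\pi$. That shift is a rotation in $\alpha$ by $\pi\kappa_\pm$, in the direction of motion. So $J_+\equiv J_-\cT$ for one sign of $\tau$, and $J_-\equiv J_+\cT$ for the other.

The middle factor in~\eqref{e:paths} is thus $\mathsf t\mathsf r_+(J_+-J_-)$, an elliptic multiple of $\cL$. Exchanging the two sides gives the claim for $R_{+-}$.
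\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}]
Let $h_\pm$ be the microlocal restrictions of $h$ to $V_\pm$. The set $V$ is invariant, with $\sigma=0$ over $V_+$ and $\sigma=1$ over $V_-$. So by~\eqref{e:identity} and Lemma~\ref{l:factor}, equation~\eqref{e:sc} on $V$ is equivalent to
\begin{equation}\label{e:reduced}
	h_-\equiv h_0,\qquad \cL\big(E\cL h_++R_{--}h_0\big)\equiv0.
\end{equation}
From $R^2=I$ we get $R_{--}^2\equiv I-EE'\cL^2$. Applying $R_{--}$ to the second equation therefore gives, on $V_-$,
\begin{equation}\label{e:cohomological}
	\cL h_0\equiv\cL^2u,\qquad u=EE'\cL h_0-R_{--}Eh_+.
\end{equation}

\paragraph{Proof of (i).}
The operators $E$ and $-E\cT$ are the two graph components of $R_{-+}$, and likewise for $E'$. So $E$, $E'$ and $\cT$ act on principal symbols over $\mathcal G_\eta$. By rotation invariance, $E$ and $E'$ act with bounded inverses between the parts of $\ell^2(\mathcal G_\eta)$ over $V_+$ and $V_-$. The rotation $\cT$ acts as a shift with unimodular weights, and all its orbits are infinite because $\kappa$ is irrational. In particular $\cL$ is injective on $\ell^2(\mathcal G_\eta)$.

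A limit of the partial sums would solve the symbol version of~\eqref{e:reduced}, with $h_0$ replaced by the unit vector $\mathbf 1_\eta$ that represents the identity. Then~\eqref{e:cohomological} and injectivity give $\mathbf 1_\eta=\cL u$ with $u\in\ell^2$. This forces $|u|$ to be constant on each of the two halves into which $\eta$ divides its $\cT$-orbit. So $u$ vanishes on the whole orbit, a contradiction.

\paragraph{Proof of (ii).}
On the angular mode $e^{im\alpha}$, the operator $\cL$ is a scalar. Its modulus $\delta_m$ is comparable to $\dist(mb,\mathbb Z)$, where $b=(\kappa-1)/2$. If $\kappa$ is not Liouville, neither is $b$, and the nonzero $\delta_m$ are bounded below by $C^{-1}\jb m^{-N}$ for some $N$.

Let $\cL^\dagger$ invert $\cL$ on the modes with $\delta_m\ne0$ and annihilate the others. It is convolution with a distribution on the rotation group. So it preserves compactly supported distributions with wavefront set in $V_-$. Put
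\[
	h=h_0-E^{-1}\cL^\dagger R_{--}h_0.
\]
Then $\WF(h)\subset V$ and $\sigma Rh\equiv(I-\cL\cL^\dagger)R_{--}h_0$. The right side is annihilated by $\cL$, so~\eqref{e:reduced} holds and $h$ solves~\eqref{e:sc}. If $\kappa$ is irrational, $I-\cL\cL^\dagger$ is the projection onto the mode $m=0$. Since $m\ne0$ on $V_-$, we then have $\sigma Rh\equiv0$.

\paragraph{Proof of (iii).}
Let $\chi\ge0$ be a nonzero bump function supported where $x<0$ and $4<\cosh x<8$. Set
\[
	h_0=\Big(0,\ \chi(x)\sum_{m\ge1}m^{-1}e^{im\alpha}\Big)\in\bC^0.
\]
Its wavefront set consists of covectors $m\,d\alpha$ with $m>0$. These are midpoints of arcs with $p=1/\cosh x$, so they lie in $V_-$.

Suppose~\eqref{e:sc} has a solution. Apply to~\eqref{e:cohomological} a rotation-invariant microlocal cutoff supported in $V_-$ and equal to the identity near all rotations of $\WF(h_0)$. We obtain a compactly supported distribution $u$ with $\cL h_0-\cL^2u\in C_c^\infty$. Testing the second component against $\chi(x)e^{-im\alpha}$ gives, for some $N\ge0$,
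\begin{equation}\label{e:modes}
	m^{-1}\delta_m\le Cm^N\delta_m^2+O(m^{-\infty}),\qquad m\to\infty.
\end{equation}

Put $l=N+2$. Since $b$ is Liouville, there are arbitrarily large integers $q$ with $0<\beta:=\dist(qb,\mathbb Z)<q^{-l}$. Let $j$ be the least positive integer with $j\beta\ge(jq)^{-l}$. Then $j\ge2$, and minimality gives $j\beta\le2^{l+1}(jq)^{-l}$. For $m=jq$ and $q$ large, $\dist(mb,\mathbb Z)=j\beta$. Thus $\delta_m$ is comparable to $m^{-l}$ along an unbounded sequence of $m$. Along this sequence the left side of~\eqref{e:modes} is comparable to $m^{-l-1}$, while the right side is $O(m^{-l-2})$. This contradiction completes the proof.
\end{proof}

\end{document}
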